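\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\heat}{e^{\eps\Delta}}

\title{From nonlocal to local taxis in cell migration:\\ a direct Galerkin limit procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
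\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Eckardt, Painter, Surulescu, and Zhigun on the passage from nonlocal adhesion and chemotaxis models to their local versions as the sensing radius vanishes. Hypotheses and solution concept are those of the original result. The proof rests on one Galerkin system and one energy estimate. A single compactness lemma then yields both the global solvability of the nonlocal problems and their local limit. Diffusing and nondiffusing signals, Lipschitz and dissipative kinetics, and the two types of nonlocal operator are all treated at once. No flux limitation, fixed point argument, or theory of monotone operators is needed.
\end{abstract}

\section{Introduction}\label{intro}

Migrating cells steer by cues in their surroundings. These may be soluble, as in chemotaxis, or bound to the tissue, as in haptotaxis. On the scale of populations such behaviour is described by reaction-diffusion-taxis systems, in which the drift follows the gradient of a signal; see the survey \cite{BBTW}.

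A cell, however, probes a neighbourhood of positive size. Nonlocal models, reviewed in \cite{CPSZ}, account for this by replacing the gradient of a signal $u$ with an integral over a region of radius $r$, the sensing radius. Two choices are common:
\begin{enumerate}
\item the adhesion velocity \cite{APS,GC}
\[
 \mathcal{A}_ru(x):=\frac{1}{r|B_r|}\int_{B_r}u(x+\xi)\frac{\xi}{|\xi|}F_r(|\xi|)\,d\xi;
\]
\item the nonlocal chemotactic gradient \cite{HPS,OH}
\[
 \mathring{\nabla}_ru(x):=\frac{n}{r|S_1|}\int_{S_1}u(x+ry)\,y\,dS(y).
\]
\end{enumerate}
Here $B_r$ and $S_r$ are the ball and the sphere of radius $r$ about the origin of $\R^n$. The weight $F_r$ models the strength of adhesion and is subject to the following conditions.
\begin{Assumptions}[Assumptions on $F_r$]\label{AssF}
For some $r_0>0$ the map $(r,\rho)\mapsto F_r(\rho)$ is continuous and positive on $[0,r_0]^2$, and $F_0(0)=n+1$.
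\end{Assumptions}

Global solvability of models with such terms was studied, e.g., in \cite{HPS,HPW} and, for degenerate diffusion, in \cite{EZ}. Taylor expansion suggests that both operators turn into $\nabla$ as $r\to0$ \cite{GC}, and results of this kind for a class of nonlocal gradients acting on a fixed Sobolev function are proved in \cite{MS}. Whether the \emph{solutions} converge as well was asked in \cite{HPS}. Eckardt, Painter, Surulescu, and Zhigun \cite{EPSZ} rewrote $\mathcal{A}_ru$ and $\mathring{\nabla}_ru$, away from the boundary, as averages $\cT_r(\nabla u)$ and $\cS_r(\nabla u)$ of the gradient. For the resulting models they gave a positive answer \cite[Theorem 5.8]{EPSZ}. Local limits have since been established for other nonlocal population models \cite{CES,DHPP,JPZ}, but we know of no second proof of that theorem.

Most of the effort in \cite{EPSZ} goes into constructing nonnegative solutions. The nonlocal flux is first limited. An auxiliary equation is then solved by the theory of monotone operators, and the limited system by the Leray--Schauder principle together with the Minty--Browder method. Four limit passages follow: they remove the flux limitation, the diffusion of the signal, a cut-off in the kinetics, and finally the nonlocality.

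In this work the same theorem is obtained from one finite-dimensional approximation. Two observations make this possible. First, the taxis coefficient $c\chi(c,v)$ stands \emph{outside} the nonlocal operator. Once it is set to zero for negative cell densities $c$, the equation is purely diffusive wherever $c<0$. Nonnegativity can therefore be checked at the very end, and the approximations need not respect it. Second, the flux is linear in the gradients and hence passes to weak limits. It makes no difference to this step whether $r$ is fixed or tends to zero together with the discretisation, so one lemma gives both existence and convergence. In addition, the Cauchy--Schwarz inequality replaces the Fourier analysis which provides the norm bound for $\cT_r$ and $\cS_r$ in \cite{EPSZ}.

The individual tools are not new. The operators, the form of the energy estimate, and the idea of moving the averaging onto the test function come from \cite{EPSZ}, although no result of that paper is used in our proofs. The compactness argument for Galerkin approximations is Hopf's \cite{Hopf}, and the treatment of a source term with a one-sided bound goes back to Strauss \cite{Strauss}. Extending a mobility by zero in order to obtain a sign is a classical device; see \cite{IMT} for a recent use in a taxis system. Joint limits in a discretisation parameter and a nonlocal radius are familiar from the asymptotically compatible schemes of Tian and Du \cite{TD}. Our contribution is to combine these ideas so that the intermediate problems disappear.

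We proceed as follows. Section~\ref{not} fixes the notation and recalls the textbook facts that we use. Section~\ref{oper} deals with the averaging operators, and Section~\ref{sign} with a nonnegativity criterion for a single equation. In Section~\ref{model} we state and prove the theorem. Section~\ref{disc} closes with comments on the scope of the argument.

\section{Basic notations and function spaces}\label{not}

Throughout, $\Om\subset\R^n$, $n\geq1$, is a bounded domain with $C^2$ boundary and outer normal $\nu$, and $Q_T:=(0,T)\times\Om$. We write $(u,w):=\int_\Om u\cdot w\,dx$ for scalar or vector-valued functions, $\|\cdot\|$ for the norm of $L^2(\Om)$ or $(L^2(\Om))^n$, and $z_+:=\max\{z,0\}$. The space of weakly continuous maps $[0,T]\to L^2(\Om)$ is $C_w([0,T];L^2(\Om))$. We set
\[
 \|u\|_{H^1}^2:=\|u\|^2+\|\nabla u\|^2,\qquad V:=H^1(\Om)\cap L^\infty(\Om),
\]
where $V$ carries the sum of the two norms. Two standard facts about the Neumann Laplacian are needed.
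\begin{enumerate}[(N1)]
\item The operator $\Delta$ with domain $\{\varphi\in H^2(\Om):\partial_\nu\varphi=0\}$ is self-adjoint in $L^2(\Om)$, and its graph norm is equivalent to the $H^2$ norm \cite[Chapter 2]{Grisvard}. There is an orthonormal basis $\{e_j\}$ of $L^2(\Om)$ with $-\Delta e_j=\lambda_je_j$ and $0=\lambda_1<\lambda_2\leq\dots\to\infty$. For $\varphi\in H^1(\Om)$ one has $\|\nabla\varphi\|^2=\sum_j\lambda_j(\varphi,e_j)^2$.
\item The operators $\heat$, $\eps\geq0$, form a strongly continuous semigroup of contractions in $L^2(\Om)$ and in $H^1(\Om)$. They are also contractions in $L^\infty(\Om)$, and for $\eps>0$ they map $L^2(\Om)$ boundedly into $V$ \cite[Sections 1.3 and 2.4]{Davies}. In particular, $e_j\in V$.
\end{enumerate}
Let $E_N:=\operatorname{span}\{e_1,\dots,e_N\}$, and let $\Pi_N$ be the orthogonal projection of $L^2(\Om)$ onto $E_N$. The letter $C$ stands for a positive constant which may change from line to line, while numbered constants keep their values. None of them depends on $r$ or $N$.

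\section{The averaging operators \texorpdfstring{$\cT_r$ and $\cS_r$}{}}\label{oper}

Vector fields $w\in(L^2(\Om))^n$ are extended by zero to $\R^n$. For $r\in[0,r_0]$ and $x\in\Om$ the operators of \cite{EPSZ} are
\begin{align*}
 \cT_rw(x)&:=\int_0^1\frac{1}{|B_1|}\int_{B_1}(w(x+rsy)\cdot y)\frac{y}{|y|}F_r(r|y|)\,dy\,ds,\\
 \cS_rw(x)&:=\int_0^1\frac{n}{|S_1|}\int_{S_1}(w(x+rsy)\cdot y)\,y\,dS(y)\,ds.
\end{align*}
From now on $\cR_r$ denotes either of the two families. With $\theta:=y/|y|$, both have the form
\begin{equation}\label{Rr}
 \cR_rw=\int_0^1\!\!\int (w(\cdot+rsy)\cdot\theta)\,\theta\,d\mu_r(y)\,ds,
\end{equation}
where $d\mu_r=|B_1|^{-1}|y|F_r(r|y|)\,dy$ on $B_1$ for $\cT_r$, and $d\mu_r=n|S_1|^{-1}dS$ on $S_1$ for $\cS_r$. In each case $\mu_r$ is a finite positive measure which is invariant under orthogonal maps. Since translations are continuous in $L^2(\R^n)$, \eqref{Rr} is well defined as an $(L^2(\Om))^n$-valued integral. We put $\kappa_r:=\mu_r(\overline{B_1})/n$.

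\begin{Lemma}[Properties of $\cR_r$]\label{LemR}
Let Assumptions~\ref{AssF} hold. Then:
\begin{enumerate}[(i)]
\item $\cR_r$ is a symmetric linear operator in $(L^2(\Om))^n$ of norm at most $\kappa_r$;
\item as $r\to0$ we have $\kappa_r\to\kappa_0=1$ and $\cR_rw\to\cR_0w=w$ for every $w\in(L^2(\Om))^n$.
\end{enumerate}
The same is true in $(L^2(Q_T))^n$, with $\cR_r$ acting at each fixed time.
\end{Lemma}

\begin{proof}
The matrix $\int\theta\theta^T\,d\mu_r$ commutes with all orthogonal matrices and has trace $n\kappa_r$. Hence
\begin{equation}\label{iso}
 \int\theta\theta^T\,d\mu_r=\kappa_rI.
\end{equation}
(i) For $w,z\in(L^2(\Om))^n$,
\[
 (\cR_rw,z)=\int_0^1\!\!\int\!\!\int_{\R^n}(w(x+rsy)\cdot\theta)\,(z(x)\cdot\theta)\,dx\,d\mu_r(y)\,ds.
\]
Replacing $x$ by $x-rsy$ and then $y$ by $-y$ interchanges $w$ and $z$, which proves symmetry. By translation invariance and \eqref{iso}, the squares of the two factors have the integrals $\kappa_r\|w\|^2$ and $\kappa_r\|z\|^2$. The Cauchy--Schwarz inequality thus gives $|(\cR_rw,z)|\leq\kappa_r\|w\|\|z\|$.

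(ii) For $\cS_r$ we have $\kappa_r=1$. For $\cT_r$, Assumptions~\ref{AssF} imply
\[
 \kappa_r\to\kappa_0=\frac{n+1}{n|B_1|}\int_{B_1}|y|\,dy=1.
\]
Moreover, \eqref{Rr} and \eqref{iso} yield $\cR_0w=w$ and
\[
 \|\cR_rw-\kappa_rw\|\leq n\kappa_r\sup_{|\xi|\leq r}\|w(\cdot+\xi)-w\|_{L^2(\R^n)}\to0.
\]
The assertions in $Q_T$ follow by integration in time and dominated convergence.
\end{proof}

\section{Nonnegativity for a class of evolution equations}\label{sign}

Each equation of our system has the form $\partial_tu=\nabla\cdot Y+b$ with $Y\cdot\nu=0$ on the boundary. We wish to test it with a truncation of the negative part of $u$. Since $b$ is merely integrable, we justify this by smoothing with the heat semigroup.

\begin{Lemma}\label{LemSign}
Let $u\in L^2(0,T;H^1(\Om))\cap C_w([0,T];L^2(\Om))$, $Y\in(L^2(Q_T))^n$, and $b\in L^1(Q_T)$. Put $\ell(t,\varphi):=-(Y(t),\nabla\varphi)+(b(t),\varphi)$, and suppose that
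\begin{equation}\label{weak}
 (u(t),\varphi)=(u(0),\varphi)+\int_0^t\ell(\tau,\varphi)\,d\tau\qquad\text{for all }t\in[0,T]
\end{equation}
whenever $\varphi=e_j$, $j\in\N$. Then:
\begin{enumerate}[(i)]
\item \eqref{weak} holds for all $\varphi\in V$;
\item if $u(0)\geq0$, and if $Y\cdot\nabla u\geq0$ and $b=0$ a.e.\ in $\{u<0\}$, then $u(t)\geq0$ for all $t\in[0,T]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $\varphi_\eps\to\varphi$ in $L^2(Q_T)$, and that $\varphi_\eps$ is bounded in $L^2(0,T;H^1(\Om))$ and in $L^\infty(Q_T)$. Then the convergence is weak in the first of these two spaces and weak-$*$ in the second, so that
\begin{equation}\label{limell}
 \int_0^t\ell(\tau,\varphi_\eps(\tau))\,d\tau\to\int_0^t\ell(\tau,\varphi(\tau))\,d\tau.
\end{equation}

(i) Let $\eps>0$ and $\psi\in L^2(\Om)$. By (N2), the functions $\heat\Pi_N\psi\in E_N$ converge to $\heat\psi$ in $V$ as $N\to\infty$. Hence \eqref{weak} holds for $\varphi=\heat\psi$. If $\psi\in V$, then (N2) and \eqref{limell} allow us to let $\eps\to0$.

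(ii) Set $u_\eps:=\heat u$. On $L^2(\Om)$ the functional $\psi\mapsto\ell(t,\heat\psi)$ has norm at most $C(\eps)(\|Y(t)\|+\|b(t)\|_{L^1(\Om)})$, which is integrable in $t$. As $\heat$ is symmetric, \eqref{weak} with $\varphi=\heat\psi$ therefore says that
\[
 u_\eps\in W^{1,1}(0,T;L^2(\Om)),\qquad(\partial_tu_\eps(t),\psi)=\ell(t,\heat\psi)\quad\text{for a.a.\ $t$ and all }\psi\in L^2(\Om).
\]
Let $\beta(z):=\max\{-1,\min\{z,0\}\}$ and $\Psi(z):=\int_0^z\beta$. The function $\Psi$ is Lipschitz, positive for $z<0$, and zero for $z\geq0$. By the chain rule,
\[
 \int_\Om\Psi(u_\eps(t))\,dx=\int_\Om\Psi(u_\eps(0))\,dx+\int_0^t\ell(\tau,\varphi_\eps(\tau))\,d\tau,\qquad\varphi_\eps:=\heat\beta(u_\eps).
\]
From (N2) and $|\beta'|\leq1$ we obtain $|\varphi_\eps|\leq1$, $\|\varphi_\eps\|_{H^1}\leq\|u\|_{H^1}$, and
\[
 \|\varphi_\eps-\beta(u)\|_{L^2(Q_T)}\leq\|u_\eps-u\|_{L^2(Q_T)}+\|\heat\beta(u)-\beta(u)\|_{L^2(Q_T)}\to0.
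\]
Also, $u_\eps(t)\to u(t)$ in $L^2(\Om)$ for every $t$. Using \eqref{limell} and $\Psi(u(0))=0$ we arrive at
\[
 \int_\Om\Psi(u(t))\,dx=-\int_{Q_t\cap\{-1<u<0\}}Y\cdot\nabla u\,dx\,d\tau+\int_{Q_t}b\,\beta(u)\,dx\,d\tau\leq0,
\]
because $b\,\beta(u)=0$ a.e. Thus $u(t)\geq0$.
\end{proof}

\section{Nonlocal models and their local limit}\label{model}

For $r\in[0,r_0]$ we consider a cell density $c$ and a signal $v$ governed by
\begin{subequations}\label{sys}
\begin{alignat}{2}
 &\partial_tc=\nabla\cdot\big(D_c(c,v)\nabla c-c\chi(c,v)\cR_r(\nabla g(c,v))\big)+f_c(c,v)&\quad&\text{in }\R^+\times\Om,\\
 &\partial_tv=D_v\Delta v+f_v(c,v)&&\text{in }\R^+\times\Om,\label{sysv}\\
 &\big(D_c(c,v)\nabla c-c\chi(c,v)\cR_r(\nabla g(c,v))\big)\cdot\nu=D_v\partial_\nu v=0&&\text{on }\R^+\times\partial\Om,\\
 &c(0,\cdot)=c_0,\quad v(0,\cdot)=v_0&&\text{in }\Om.
\end{alignat}
\end{subequations}
Since $\cR_0$ is the identity, the case $r=0$ is the local haptotaxis ($D_v=0$) or chemotaxis ($D_v>0$) system.

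\subsection{Problem setting and main result}

The hypotheses below are those of \cite[Theorem 5.8]{EPSZ}. All coefficient functions are defined on the quadrant $[0,\infty)^2$.

\begin{Assumptions}\label{Ass1}
The constant $D_v$ is nonnegative. The functions $D_c$ and $\chi$ are continuous and bounded. The functions $g,f_c,f_v$ are of class $C^1$, the gradients of $g$ and $f_v$ are bounded, and $f_c(0,\cdot)=f_v(\cdot,0)=0$. The numbers
\[
 C_1:=\inf D_c,\qquad C_2:=\sup c|\chi(c,v)|,\qquad C_3:=\sup|\partial_cg|
\]
are finite and satisfy
\begin{equation}\label{small}
 C_2C_3<C_1.
\end{equation}
The initial data are such that $0\leq c_0\in L^2(\Om)$ and $0\leq v_0\in H^1(\Om)$.
\end{Assumptions}

\begin{Assumptions}[Growth of $f_c$]\label{Ass2}
Either
\begin{enumerate}[(a)]
\item the gradient of $f_c$ is bounded, or
\item there are $p\geq0$ and $C_4,C_5>0$ with $|f_c(c,v)|\leq C_4(1+c^p)$ and $cf_c(c,v)\leq C_4-C_5c^{p+1}$ for all $c,v\geq0$.
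\end{enumerate}
\end{Assumptions}

\begin{Remark}
We use Assumptions~\ref{Ass2} only through the consequences
\begin{equation}\label{fc}
 f_c(c,v)\leq C_6(1+c),\qquad M(k):=\sup_{0\leq c\leq k,\ v\geq0}|f_c(c,v)|<\infty\quad\text{for all }k>0.
\end{equation}
In case (a) these follow from $|f_c|\leq Cc$. In case (b) we have $M(k)\leq C_4(1+k^p)$, and $f_c\leq C_4$ for $c\geq1$.
\end{Remark}

The solution concept is also that of \cite{EPSZ}.

\begin{Definition}\label{DefSol}
Let $r\in[0,r_0]$. A pair $(c,v)$ of nonnegative functions on $[0,\infty)\times\Om$ is a global weak-strong solution of \eqref{sys} if the following holds for every $T>0$:
\begin{enumerate}[(i)]
\item $c\in L^2(0,T;H^1(\Om))\cap C_w([0,T];L^2(\Om))$ and $\partial_tc\in L^1(0,T;(W^{1,\infty}(\Om))^*)$;
\item $v\in C([0,T];H^1(\Om))$, $\partial_tv\in L^2(Q_T)$, and $D_vv\in L^2(0,T;H^2(\Om))$;
\item $f_c(c,v)\in L^1(Q_T)$ and $f_v(c,v)\in L^2(Q_T)$;
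\item for a.a.\ $t\in(0,T)$ and all $\varphi\in C^1(\overline\Om)$,
\begin{equation}\label{weakc}
 \langle\partial_tc,\varphi\rangle=-\big(D_c(c,v)\nabla c-c\chi(c,v)\cR_r(\nabla g(c,v)),\nabla\varphi\big)+(f_c(c,v),\varphi);
\end{equation}
equation \eqref{sysv} holds a.e.\ in $Q_T$, $D_v\partial_\nu v=0$ a.e.\ on $(0,T)\times\partial\Om$, and $c(0)=c_0$, $v(0)=v_0$.
\end{enumerate}
\end{Definition}

We can now state the result. It contains \cite[Theorem 5.8]{EPSZ}, which asserts convergence along some sequence of radii.

\begin{Theorem}\label{main}
Let Assumptions~\ref{AssF}, \ref{Ass1}, and \ref{Ass2} hold. Then there exist $r_*\in(0,r_0]$ and, for each $r\in(0,r_*]$, a global weak-strong solution $(c_r,v_r)$ of \eqref{sys} with the following property. Every null sequence in $(0,r_*]$ has a subsequence $\{r_m\}$ such that
\[
 c_{r_m}\to c,\quad v_{r_m}\to v\qquad\text{in }L^2(0,T;L^2(\Om))\text{ for all }T>0,
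\]
where $(c,v)$ is a global weak-strong solution of the local system, i.e., of \eqref{sys} with $r=0$.
\end{Theorem}

The proof is completed in Subsection~\ref{SecConv}. The hypotheses of the theorem are in force from here on.

\subsection{Galerkin approximations and a uniform estimate}

By \eqref{small} and Lemma~\ref{LemR}(ii) we can fix $r_*\in(0,r_0]$ such that
\[
 \delta:=C_1-C_2C_3\sup_{0\leq r\leq r_*}\kappa_r>0.
\]
Write $a(c,v):=c\chi(c,v)$, $g_1:=\partial_cg$, and $g_2:=\partial_vg$. We extend each of $D_c,a,g_1,g_2,f_c,f_v$ to $\R^2$ by evaluating it at $(c_+,v_+)$. All six extensions are continuous, the first four keep their bounds, and $f_v$ is Lipschitz. Moreover,
\begin{equation}\label{vanish}
 a(c,v)=f_c(c,v)=0\quad\text{if }c\leq0,\qquad f_v(c,v)=0\quad\text{if }v\leq0,
\end{equation}
so that \eqref{fc} gives
\begin{equation}\label{cfc}
 cf_c(c,v)+|cf_c(c,v)|=2\big(cf_c(c,v)\big)_+\leq3C_6(1+c^2)\qquad\text{on }\R^2.
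\end{equation}
For $c,v\in H^1(\Om)$ of arbitrary sign we define
\[
 J_r(c,v):=D_c(c,v)\nabla c-a(c,v)\,\cR_r\big(g_1(c,v)\nabla c+g_2(c,v)\nabla v\big).
\]
If $c,v\geq0$, then by the chain rule this is the flux appearing in \eqref{weakc}. For $r\in[0,r_*]$, Lemma~\ref{LemR}(i) and the bounds on the coefficients yield
\begin{align}
 \|J_r(c,v)\|&\leq C(\|\nabla c\|+\|\nabla v\|),\label{Jbd}\\
 (J_r(c,v),\nabla c)&\geq\delta\|\nabla c\|^2-C\|\nabla c\|\|\nabla v\|.\label{Jco}
\end{align}
Since $f_v$ is Lipschitz and $|f_v(c,v)|\leq C|v|$, we also have
\begin{equation}\label{fv}
 \|f_v(c,v)\|_{H^1}\leq C(\|\nabla c\|+\|v\|_{H^1}).
\end{equation}
The Galerkin problem is to find $c,v\in C^1([0,\infty);E_N)$ such that, for all $\varphi\in E_N$,
\begin{subequations}\label{gal}
\begin{alignat}{2}
 (\partial_tc,\varphi)&=-(J_r(c,v),\nabla\varphi)+(f_c(c,v),\varphi),&\qquad c(0)&=\Pi_Nc_0,\label{galc}\\
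 (\partial_tv,\varphi)&=-(D_v\nabla v,\nabla\varphi)+(f_v(c,v),\varphi),&v(0)&=\Pi_Nv_0.\label{galv}
\end{alignat}
\end{subequations}

\begin{Lemma}\label{LemGal}
For all $r\in[0,r_*]$ and $N\in\N$ problem \eqref{gal} has a global solution $(c,v)$ which satisfies, for every $T>0$,
\begin{equation}\label{est}
 \sup_{[0,T]}\big(\|c\|^2+\|v\|_{H^1}^2\big)+\int_0^T\Big(\|\nabla c\|^2+D_v\|\Delta v\|^2+\|cf_c(c,v)\|_{L^1(\Om)}\Big)\,dt\leq C_7(T).
\end{equation}
\end{Lemma}

\begin{proof}
Convergence in $E_N$ implies convergence in $V$. Hence \eqref{gal} is a system of ordinary differential equations with a continuous right-hand side, and Peano's theorem provides a solution on a maximal interval. Take $\varphi=c$ in \eqref{galc} and $\varphi=v-\Delta v\in E_N$ in \eqref{galv}. Note that $(w,v-\Delta v)=(w,v)+(\nabla w,\nabla v)$ for $w\in H^1(\Om)$. Adding the two identities and using \eqref{cfc}, \eqref{Jco}, and \eqref{fv}, we get
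\begin{multline*}
 \frac12\frac{d}{dt}\big(\|c\|^2+\|v\|_{H^1}^2\big)+\delta\|\nabla c\|^2+D_v\|\Delta v\|^2+\|cf_c(c,v)\|_{L^1(\Om)}\\
 \leq C\|\nabla c\|\|v\|_{H^1}+C\big(1+\|c\|^2+\|v\|_{H^1}^2\big)
 \leq\frac\delta2\|\nabla c\|^2+C\big(1+\|c\|^2+\|v\|_{H^1}^2\big).
\end{multline*}
By (N1), $\|\Pi_Nc_0\|\leq\|c_0\|$ and $\|\Pi_Nv_0\|_{H^1}\leq\|v_0\|_{H^1}$. Gronwall's lemma now excludes blow-up in finite time and gives \eqref{est}.
\end{proof}

For each pair $(r,N)$ we fix one such solution and call it $(c_{rN},v_{rN})$.

\subsection{Convergence of the approximations}

The next lemma is our only limit passage in the nonlinear system.

\begin{Lemma}\label{LemLim}
Let $N_m\to\infty$, and let $r_m,r\in[0,r_*]$ be such that either $r_m=r$ for all $m$, or $r_m\to r=0$. Then a subsequence of $(c_m,v_m):=(c_{r_mN_m},v_{r_mN_m})$ converges in $(L^2(Q_T))^2$, for all $T>0$, to a global weak-strong solution $(c,v)$ of \eqref{sys} with radius $r$.
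\end{Lemma}

\begin{proof}
We treat the two equations together. Let $(u_m,Y_m,b_m)$ be either of the triples
\[
 \big(c_m,\ J_{r_m}(c_m,v_m),\ f_c(c_m,v_m)\big),\qquad\big(v_m,\ D_v\nabla v_m,\ f_v(c_m,v_m)\big),
\]
and let $u_0$ be $c_0$ or $v_0$ accordingly. For $j\leq N_m$ and $t\geq0$, \eqref{gal} reads
\begin{equation}\label{modes}
 (u_m(t),e_j)=(u_0,e_j)+\int_0^t\big(-(Y_m,\nabla e_j)+(b_m,e_j)\big)\,d\tau.
\end{equation}

\emph{Step 1: compactness.} By \eqref{est} and \eqref{Jbd}, $u_m$ is bounded in $L^\infty(0,T;L^2(\Om))\cap L^2(0,T;H^1(\Om))$ and $Y_m$ is bounded in $(L^2(Q_T))^n$. The functions $b_m$ are uniformly integrable over $Q_T$. Indeed, $f_v(c_m,v_m)$ is bounded in $L^2(Q_T)$. As for $f_c$, we split a measurable set $A\subset Q_T$ according to whether $c_m\leq k$ or $c_m>k$, and infer from \eqref{fc} and \eqref{est} that
\[
 \int_A|f_c(c_m,v_m)|\,dx\,dt\leq M(k)|A|+\frac{C_7(T)}{k}\qquad\text{for all }k>0.
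\]
Since $e_j\in V$, it follows from \eqref{modes} that for each $j$ the functions $(u_m(\cdot),e_j)$ are bounded and equicontinuous on $[0,T]$. By the Arzel\`a--Ascoli theorem and a diagonal argument we may assume that they converge locally uniformly on $[0,\infty)$, for every $j$ and for both triples. In view of the bound in $L^2(\Om)$, the limits are the coefficients $(u(\cdot),e_j)$ of a weakly continuous function $u:[0,\infty)\to L^2(\Om)$ with $u(0)=u_0$. By (N1), for every $K\in\N$,
\[
 \|u_m-u_l\|_{L^2(Q_T)}^2\leq\sum_{j=1}^K\int_0^T(u_m-u_l,e_j)^2\,dt+\frac{1}{\lambda_{K+1}}\int_0^T\|\nabla(u_m-u_l)\|^2\,dt.
\]
The sum tends to zero as $m,l\to\infty$, and the last term is at most $C(T)/\lambda_{K+1}$. So $\{u_m\}$ is a Cauchy sequence in $L^2(Q_T)$, and its limit is $u$. Call the two limits $c$ and $v$. Along a further subsequence we then have, for all $T>0$,
\[
 (c_m,v_m)\to(c,v)\quad\text{in }(L^2(Q_T))^2\text{ and a.e.},\qquad\nabla c_m\rightharpoonup\nabla c,\quad\nabla v_m\rightharpoonup\nabla v\quad\text{in }(L^2(Q_T))^n.
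\]

\emph{Step 2: the limit equations.} If $\omega$ is bounded and continuous on $\R^2$, then $\omega(c_m,v_m)z\to\omega(c,v)z$ for every $z\in(L^2(Q_T))^n$ by dominated convergence. Hence
\begin{equation}\label{prod}
 w_m\rightharpoonup w\quad\text{implies}\quad\omega(c_m,v_m)w_m\rightharpoonup\omega(c,v)w\qquad\text{in }(L^2(Q_T))^n.
\end{equation}
In particular, $G_m:=g_1(c_m,v_m)\nabla c_m+g_2(c_m,v_m)\nabla v_m\rightharpoonup G:=g_1(c,v)\nabla c+g_2(c,v)\nabla v$. Under either hypothesis on $r_m$ we have $\cR_{r_m}z\to\cR_rz$ strongly, by Lemma~\ref{LemR}. Symmetry then gives
\[
 \int_0^T(\cR_{r_m}G_m,z)\,dt=\int_0^T(G_m,\cR_{r_m}z)\,dt\to\int_0^T(G,\cR_rz)\,dt=\int_0^T(\cR_rG,z)\,dt,
\]
that is, $\cR_{r_m}G_m\rightharpoonup\cR_rG$. Applying \eqref{prod} with $\omega=a$ and with $\omega=D_c$, we conclude that $J_{r_m}(c_m,v_m)\rightharpoonup J_r(c,v)$. The $b_m$ converge a.e.\ and are uniformly integrable, so they converge in $L^1(Q_T)$ by Vitali's theorem. Letting $m\to\infty$ in \eqref{modes}, we find that both
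\[
 (u,Y,b)=\big(c,\ J_r(c,v),\ f_c(c,v)\big)\qquad\text{and}\qquad(u,Y,b)=\big(v,\ D_v\nabla v,\ f_v(c,v)\big)
\]
satisfy the hypotheses of Lemma~\ref{LemSign}.

\emph{Step 3: nonnegativity.} On $\{c<0\}$, \eqref{vanish} gives $J_r(c,v)\cdot\nabla c=D_c(c,v)|\nabla c|^2\geq0$ and $f_c(c,v)=0$. On $\{v<0\}$ we have $D_v|\nabla v|^2\geq0$ and $f_v(c,v)=0$. By Lemma~\ref{LemSign}(ii), $c\geq0$ and $v\geq0$. Thus all coefficients take their original values, and $J_r(c,v)$ is the flux in \eqref{weakc}.

\emph{Step 4: regularity.} By Lemma~\ref{LemSign}(i), $c$ satisfies \eqref{weak} for all $\varphi\in W^{1,\infty}(\Om)\subset V$. Since $J_r(c,v)\in(L^2(Q_T))^n$ and $f_c(c,v)\in L^1(Q_T)$, the map $t\mapsto\ell(t,\cdot)$ belongs to $L^1(0,T;(W^{1,\infty}(\Om))^*)$. It is therefore the time derivative of $c$, and \eqref{weakc} holds.

Next, $h:=f_v(c,v)\in L^2(0,T;H^1(\Om))$ by \eqref{fv}. The identity \eqref{weak} for $v$ states that
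\begin{equation}\label{vj}
 \frac{d}{dt}(v,e_j)=-D_v\lambda_j(v,e_j)+(h,e_j)\qquad\text{for all }j\in\N.
\end{equation}
Solving these scalar equations gives
\[
 v(t)=e^{tD_v\Delta}v_0+\int_0^te^{(t-\tau)D_v\Delta}h(\tau)\,d\tau,
\]
and so $v\in C([0,T];H^1(\Om))$ by (N2), whether or not $D_v=0$. Fatou's lemma and \eqref{est} yield
\[
 D_v\sum_j\lambda_j^2\int_0^T(v,e_j)^2\,dt\leq C_7(T).
\]
By (N1), this implies that $D_vv\in L^2(0,T;H^2(\Om))$ and $D_v\partial_\nu v=0$. Now \eqref{vj} becomes $\partial_tv=D_v\Delta v+h\in L^2(Q_T)$. The initial conditions were obtained in Step 1, so all requirements of Definition~\ref{DefSol} are met.
\end{proof}

\subsection{Global existence and limiting behaviour as \texorpdfstring{$r\to0$}{r tends to 0}}\label{SecConv}

\begin{proof}[Proof of Theorem~\ref{main}]
For each $r\in(0,r_*]$ apply Lemma~\ref{LemLim} with $r_m=r$ and $N_m=m$. It yields a global weak-strong solution $(c_r,v_r)$ which is the limit, in every $(L^2(Q_T))^2$, of a subsequence of $\{(c_{rN},v_{rN})\}_{N\in\N}$.

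Now let $\{r_m\}$ be a null sequence in $(0,r_*]$. By the construction just made, we can choose $N_m\geq m$ such that
\begin{equation}\label{close}
 \|c_{r_m}-c_{r_mN_m}\|_{L^2(Q_m)}+\|v_{r_m}-v_{r_mN_m}\|_{L^2(Q_m)}\leq\frac1m.
\end{equation}
Apply Lemma~\ref{LemLim} again, this time with $r=0$. A subsequence of $(c_{r_mN_m},v_{r_mN_m})$ converges in every $(L^2(Q_T))^2$ to a global weak-strong solution $(c,v)$ of the local system. By \eqref{close}, the corresponding subsequence of $(c_{r_m},v_{r_m})$ has the same limit.
\end{proof}

\section{Discussion}\label{disc}

The proof shows how little of the structure of \eqref{sys} the limit procedure requires. The averaging operators enter only through Lemma~\ref{LemR}, so any symmetric family which tends strongly to the identity, with norms tending to one, would do. For existence at a fixed radius $r$, the same argument needs only that $C_2C_3$ times the norm of $\cR_r$ be less than $C_1$. Of the kinetics $f_c$ we used continuity, $f_c(0,\cdot)=0$, and \eqref{fc}. Thus neither differentiability nor a polynomial bound on the death rate is necessary.

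As in \cite{EPSZ}, the theorem concerns suitably constructed solutions and gives convergence along subsequences. It makes no claim about uniqueness or a rate of convergence. Some restriction like \eqref{small} is to be expected, since the effective diffusion coefficient $D_c-c\chi\,\partial_cg$ of the local system may otherwise become negative.

\end{document}
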